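# Hitting times on directed Erdős–Rényi graphs: limit laws, sharp thresholds and the giant component

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Belle and Klimovsky proved laws of large numbers for hitting times on the directed Erdős–Rényi graph with mean degree $d\gg\log n$. They also showed that Kemeny's constant is $n-2+o(1)$ when $d\ge n^{\varepsilon}$. We show that on the largest strong component $\mathcal C$ it equals $|\mathcal C|-2+O_{\mathbb P}(1/d)$ whenever $d\to\infty$, and we prove a central limit theorem. For every fixed $d>1$ we find its non-degenerate limit law and the exponent of the maximal hitting time. In the strongly connected regime we find the exact asymptotic errors in the uniform laws of large numbers, and the sharp threshold for the normalised law.

## 1. Introduction

Let $G$ be the random digraph on $[n]$ in which each arc $i\to j$, $i\neq j$, is present independently with probability $p$. Put $d=np$. Let $\mathcal C$ be the largest strong component, with ties broken by smallest label.

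We study simple random walk on the induced digraph $G[\mathcal C]$. Write $\pi$ for its stationary law, $H_{ij}$ for its expected hitting times, and $K=\sum_j\pi_jH_{ij}$ for Kemeny's constant. If $d-\log n\to\infty$, then $\mathcal C=[n]$ with high probability (whp) [11].

### Previous results

The best previous results we know for this model are those of van Belle and Klimovsky [1, Theorem 1.2]. For $d\gg\log n$ they prove that, in probability:

1. $K/n\to1$;
2. $K-(n-2)\to0$, provided $d\ge n^\varepsilon$;
3. $\max_{i\ne j}|\pi_jH_{ij}-1|\to0$, with a tail bound giving the rate $O(\sqrt{\log n/d})$;
4. $\max_{i\ne j}|H_{ij}/n-1|\to0$, without a rate.

They also prove a semicircle law for the singular values of the generator when $d\gg\log n$ and $\limsup p<1$.

Earlier, Cooper and Frieze [2] found $\pi$ to first order for $d-\log n\to\infty$. They also obtained first-visit estimates and the cover time for $d=c\log n$, $c>1$. Löwe and Terveer [3] proved central limit theorems for undirected graphs.

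Cai and Perarnau [4] found the exponent of the maximal hitting time in the directed configuration model with bounded degrees and minimum out-degree at least $2$. Both degree hypotheses fail for $G[\mathcal C]$ when $d$ is fixed.

### New results

**Theorem 1 (diverging degree).** If $d\to\infty$, then $K=|\mathcal C|-2+O_{\mathbb P}(1/d)$. If $d(1-p)\to\infty$, then the following hold.

(a) $\displaystyle \frac{d}{\sqrt2\,(1-p)}\Big(K-|\mathcal C|+2-\frac1n\Big)\Rightarrow\mathcal N(0,1)$.

(b) Whp $1,2\in\mathcal C$, and $\displaystyle\sqrt{\frac d{1-p}}\Big(\frac{H_{12}}{n-1}-1\Big)\Rightarrow\mathcal N(0,1)$.

(c) Let $s_k$ be the singular values of the generator of the walk. The empirical law of the numbers $\sqrt{2d/(1-p)}\,(s_k-1)$ converges weakly in probability to the semicircle law on $[-2,2]$.

**Theorem 2 (exact uniform errors).** Suppose $d-\log n\to\infty$. Let $P$ be the transition matrix, $\delta$ the minimum out-degree, and $D_j^-$ the in-degree of $j$.

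(a) We have $\max_{i\ne j}|\pi_jH_{ij}-1+P_{ij}|=o_{\mathbb P}(1/\delta)$, and hence
$$\max_{i\ne j}|\pi_jH_{ij}-1|=\frac{1+o_{\mathbb P}(1)}{\delta}.$$
This tends to zero in probability if and only if $(d-\log n)/\log\log n\to\infty$.

(b) If $d\gg\log n$, then whp $H_{ij}/n=d/D_j^-+O(\log n/d)$ uniformly in $i\neq j$. If also $\limsup p<1$, then
$$\max_{i\ne j}\Big|\frac{H_{ij}}n-1\Big|=(1+o_{\mathbb P}(1))\sqrt{\frac{2(1-p)\log n}{d}}.$$

For fixed $d>1$, let $\theta\in(0,1)$ solve $1-\theta=e^{-d\theta}$, and put $d_*=d(1-\theta)<1$. Let $\xi\sim\mathrm{Poi}(d\theta)$, and let $\Pi_\ell$ be a product of $\ell$ independent copies of $1+\xi$.

**Theorem 3 (fixed degree).** Fix $d>1$.

(a) We have
$$K-|\mathcal C|+2\ \Rightarrow\ \Xi_d=\sum_{\ell\ge2}\Bigg(\sum_{i\le M_\ell:\ \Pi_{\ell,i}>1}\frac{\ell}{\Pi_{\ell,i}-1}\ -\ 1\Bigg).$$
Here $M_\ell\sim\mathrm{Poi}((d^\ell-d_*^\ell)/\ell)$, the $\Pi_{\ell,i}$ are copies of $\Pi_\ell$, and all these variables are independent. The series converges almost surely and is not constant.

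(b) Let $\alpha>0$ be the unique solution of $d_*\,\mathbb E(1+\xi)^\alpha=1$. Then
$$\max_{i,j\in\mathcal C}H_{ij}=n^{1+1/\alpha+o_{\mathbb P}(1)}.$$
The same holds for $1/\min_{j\in\mathcal C}\pi_j$ and for the expected cover time from the worst starting vertex.

Thus the hypothesis $d\ge n^\varepsilon$ of [1] is replaced by $d\to\infty$, and Theorem 3(a) shows that the conclusion fails for every fixed $d>1$. Our statements are limit theorems; they do not replace the explicit finite-$n$ tail bounds of [1].

### Method

The proof in [1] needs $\|P-\mathbf 1\pi^t\|<1$. We use determinants instead. Orthogonality of minors as a source of tightness for characteristic polynomials comes from Bordenave, Chafaï and García-Zelada [5]. See [6] for sparse adjacency matrices and [7] for self-normalised matrices. We apply it to the determinant and the adjugate associated with a transition matrix, after a conditioning that makes the rows independent.

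We also use the leave-one-out method of [8] and annealed walks as in [9]. The mechanism behind Theorem 3(b), thin in-neighbourhoods with large out-degrees, was identified in [4].

Throughout, $J=\mathbf 1\mathbf 1^t$, and $\|\cdot\|$ is the Euclidean or operator norm. The *ancestors* of a set are the vertices that can reach it, including the set itself. *Descendants* are defined symmetrically. All cycles are directed.

## 2. Determinants

### 2.1 Identities

Let $P$ be a stochastic $N\times N$ matrix with zero diagonal and eigenvalues $1=\lambda_1,\dots,\lambda_N$. If $P$ is irreducible, it is classical that its Kemeny constant is $\sum_{k\ge2}(1-\lambda_k)^{-1}$. Put
$$X=P-\frac{J-I}{N-1},\qquad a=\frac{N-1}N,\qquad \tilde z=\frac z{1+z/(N-1)},$$
$$q(z)=\det(I-zX)=\sum_kq_kz^k,\qquad B(z)=\operatorname{adj}(I-zX)=\sum_kB_kz^k.$$
Then $q_0=1$, $q_1=0$, $q_2=-\sum_{i<j}X_{ij}X_{ji}$, $B_0=I$ and $B_1=X$.

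We have $X\mathbf 1=0$, and $P$ acts as $X-I/(N-1)$ on $\mathbb C^N/\mathbb C\mathbf 1$. Hence
$$f(z):=\prod_{k\ge2}(1-z\lambda_k)=\Big(1+\frac z{N-1}\Big)^{N-1}q(\tilde z).\tag{1}$$
Suppose that $P$ has a unique closed class. Then $f(1)\ne0$, so $q(a)\neq0$, and
$$\sum_{k\ge2}\frac1{1-\lambda_k}=N-1-\frac{f'(1)}{f(1)}=N-2+\frac1N-a^2\frac{q'(a)}{q(a)}.\tag{2}$$

Next, $a(I-P)=I-aX-J/N$. With $R=(I-aX)^{-1}$, this gives $\pi^t=\mathbf 1^tR/N$. For $j$ in the closed class we have $(I-P)H_{\cdot j}=\mathbf 1-e_j/\pi_j$. Since $R\mathbf 1=\mathbf 1$, the vector $H_{\cdot j}+aRe_j/\pi_j$ is constant. Using $H_{jj}=0$, we obtain
$$H_{ij}=(N-1)\,\frac{B(a)_{jj}-B(a)_{ij}}{(\mathbf 1^tB(a))_j}.\tag{3}$$

Finally, let $\Delta_m=\max_{i,i',j}|P^m_{ij}-P^m_{i'j}|$. This is non-increasing in $m$ and bounds $|P^m_{ij}-\pi_j|$. For $u=e_i-e_{i'}$ we have $u^tP^m=u^t(X-I/(N-1))^m$, so for small $z$
$$\sum_{m\geq0}z^mu^tP^m=\Big(1+\frac z{N-1}\Big)^{-1}\frac{u^tB(\tilde z)}{q(\tilde z)}.$$
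If $r\le N/4$ and $q(\tilde z)\ne0$ on $|z|\le r$, Cauchy's estimate gives
$$\Delta_m\le4r^{-m}\sup_{|z|\le r}\frac{\|B(\tilde z)\|_F}{|q(\tilde z)|}.\tag{4}$$

### 2.2 A model with independent rows

Let $\mathcal G_N$ be the digraph on $[N]$ whose adjacency rows are independent, each consisting of $N-1$ off-diagonal Bernoulli$(p)$ variables conditioned not to be all zero.

Let $O$ be the set of vertices of $G$ that can reach a cycle. Then $O=S$ exactly when the following three conditions hold:

- $G[S]$ has no vertex of out-degree zero;
- there is no arc from $S^c$ to $S$;
- $G[S^c]$ is acyclic.

These conditions concern disjoint sets of arcs. Therefore
$$\text{given }O,\text{ the digraph }G[O]\text{ is distributed as }\mathcal G_{|O|}.\tag{5}$$

Let $P$ be the transition matrix of $\mathcal G_N$, and let $D$ be the out-degree of a vertex. The rows of $X$ are independent and centred. The off-diagonal entries of a row are exchangeable and sum to zero. So the covariance matrix of a row is $\rho/N$ times an orthogonal projection of rank $N-2$, where
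$$\rho=\frac N{N-2}\Big(\mathbb E\frac1D-\frac1{N-1}\Big).$$

**Lemma 4.** In $\mathcal G_N$, for all $k\ge0$ and all deterministic $u\in\mathbb R^N$,
$$\mathbb Eq_k^2\le\rho^k,\qquad \mathbb E\|u^tB_k\|^2\le(k+1)^2\rho^k\|u\|^2.$$

*Proof.* Expand a $k\times k$ minor of $X$ along a row and condition on the other rows. Its second moment is at most $\rho/N$ times the sum of the second moments of the $k$ cofactors. By induction it is at most $k!(\rho/N)^k$.

Two minors with different row sets are orthogonal, because their product is linear in some centred row. Since $q_k=(-1)^k\sum_{|S|=k}\det X_{S,S}$, we get
$$\mathbb Eq_k^2\le\binom Nkk!(\rho/N)^k\le\rho^k.$$
The same argument gives $\mathbb E(B_k)_{jj}^2\le\rho^k$.

For $i\ne j$, the entry $(B_k)_{ij}$ is a signed sum of the minors $\det X_{S,(S\setminus\{i\})\cup\{j\}}$ over the $k$-sets $S$ with $i\in S$ and $j\notin S$. Group the terms by $S$, and use Cauchy–Schwarz within each group:
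$$\mathbb E\Big(\sum_{i\ne j}u_i(B_k)_{ij}\Big)^2\le\sum_{|S|=k}k\sum_{i\in S}u_i^2\,k!\Big(\frac\rho N\Big)^k\le\frac{k^2\rho^k}N\|u\|^2.$$
Sum over $j$, and add the diagonal part by the triangle inequality in $L^2$. ∎

In particular, if $r=o(N)$ and $\limsup\rho r^2<1$, then
$$\sup_{|z|\le r}|q(\tilde z)-1|=O_{\mathbb P}(\rho r^2),\qquad\sup_{|z|\le r}\|B(\tilde z)\|_F=O_{\mathbb P}(\sqrt N).\tag{6}$$

## 3. Proof of Theorem 1

**Lemma 5.** If $d\to\infty$, then whp all cycles of $G$ lie in $\mathcal C$, and $n-|\mathcal C|\le2ne^{-d/4}$.

*Proof.* Whp there is a cycle, since the number of 2-cycles is binomial with diverging mean.

The set of ancestors of a cycle has no entering arc, and each of its vertices has an out-neighbour inside it. The expected number of non-empty sets of size at most $n/2$ with these properties is at most
$$\sum_{1\le k\le n/2}\binom nk(kp)^ke^{-kd/2}\le\sum_{k\ge1}(ede^{-d/2})^k=o(1).$$

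The complement of an ancestor set has no leaving arc. The expected number of sets with no leaving arc and size in $(ne^{-d/4},n/2]$ is at most $\sum_{k\ge1}(e^{1-d/4})^k=o(1)$.

So whp every cycle has at least $n-ne^{-d/4}$ ancestors and, by symmetry, at least as many descendants. Any two cycles then reach each other, and the lemma follows. ∎

On this event $\mathcal C$ is the unique closed class of $G[O]$. The block of the transition matrix on $O\setminus\mathcal C$ is nilpotent. Applying (2) to $G[O]$, with $N=|O|$, gives
$$K=|\mathcal C|-2+\frac1N-a^2\frac{q'(a)}{q(a)}.\tag{7}$$
By (5), it suffices to analyse $\mathcal G_N$ for deterministic sequences with $0\le n-N\le2ne^{-d/4}$.

Let $\mu=(N-1)p\sim d$ and $Z\sim\mathrm{Bin}(N-2,p)$. The identity $(N-1-k)\binom{N-1}k=(N-1)\binom{N-2}k$ and Chernoff's bound give
$$\mathbb E\frac1D-\frac1{N-1}=\frac{(1-p)\,\mathbb E[1/Z;Z>0]}{1-(1-p)^{N-1}},\qquad\text{so}\qquad\rho=(1+o(1))\frac{1-p}d.\tag{8}$$
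By Lemma 4,
$$-a^2\frac{q'(a)}{q(a)}=2a^3\sum_{i<j}X_{ij}X_{ji}+O_{\mathbb P}(\rho^{3/2})=O_{\mathbb P}(\rho).\tag{9}$$
This proves the first assertion.

Now assume $d(1-p)\to\infty$. Then $\rho d^2\to\infty$, so $1-N/n=o(\rho)$ and $1/N=o(\sqrt\rho)$.

Construct $\mathcal G_N$ from a matrix $\hat A$ with independent off-diagonal Bernoulli$(p)$ entries, by resampling each zero row until it is non-zero. Put $Y=(\hat A-\mathbb E\hat A)/\mu$. The pairs of rows $(X_i,Y_i)$ are independent and centred, and
$$\mathbb E\|Y_i\|^2=\frac{1-p}\mu,\qquad\mathbb E\langle X_i,Y_i\rangle=\frac{1-p-(1-p)^{N-1}}\mu.$$
Both quantities, like $\mathbb E\|X_i\|^2$, are asymptotic to $\rho$. By exchangeability,
$$\mathbb E(X_{ij}-Y_{ij})^2=o(\rho/N).\tag{10}$$

**(a)** The variables $X_{ij}X_{ji}-Y_{ij}Y_{ji}$, $i<j$, are orthogonal. By (10), each has second moment $o(\rho^2/N^2)$. So (9) equals $2\sum_{i<j}Y_{ij}Y_{ji}+o_{\mathbb P}(\rho)$. This sum has variance asymptotic to $2\rho^2$. Its terms are independent, centred and bounded by $2/\mu^2=o(\rho)$. Lindeberg's theorem and (7) give (a).

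**(b)** By Lemma 5 and symmetry, whp $1,2\in\mathcal C$. Lemma 4 with $u=e_2-e_1$ shows that the numerator in (3) is
$$1-aX_{12}+O_{\mathbb P}(\rho)=1+o_{\mathbb P}(\sqrt\rho).$$
Lemma 4 with $u=\mathbf 1$ and symmetry give $\mathbb E(\mathbf 1^tB_k)_2^2\le(k+1)^2\rho^k$. So the denominator is
$$1+a\sum_iX_{i2}+O_{\mathbb P}(\rho)=1+\sum_iY_{i2}+o_{\mathbb P}(\sqrt\rho).$$
The binomial central limit theorem gives (b).

**(c)** Write $(I-aX)^t(I-aX)=I-(Y+Y^t)+E$. By (10), the trace norm of $E$ satisfies
$$N^{-1}\|E\|_{\rm tr}\le2N^{-1/2}\|aX-Y\|_F+N^{-1}\|X\|_F^2=o_{\mathbb P}(\sqrt\rho).$$
The matrix $(Y+Y^t)/\sqrt{2\rho}$ is a Wigner matrix with zero diagonal. Its off-diagonal entries have variance asymptotic to $1/N$ and are uniformly $o(1)$. It therefore obeys the semicircle law [12, Theorem 2.9].

Let $s$ range over the singular values of $I-aX$. By Lidskii's inequality, the numbers $(s^2-1)/\sqrt{2\rho}$ obey the semicircle law. Since $\rho\to0$, so do the numbers $\sqrt{2/\rho}\,(s-1)$.

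To reach the generator on $\mathcal C$, we subtract the rank-one matrix $J/N$, divide by $a=1+o(\sqrt\rho)$, and delete $o(N)$ rows and columns. By interlacing, the limit is unchanged. ∎

## 4. Proof of Theorem 2

Whp $O=\mathcal C=[n]$. Let $A$ be the adjacency matrix, let $D_i$ be the out-degrees, and put $\eta=\sqrt{\log n/d}$.

### Part (a)

Use (4)–(6) and (8) with $r=d^{1/4}$. Whp $\Delta_m\le nd^{-m/4}$ for all $m$. Put $T=\lceil12\log n/\log d\rceil$. The standard identity $\pi_jH_{ij}=\sum_{m\ge0}(P^m_{jj}-P^m_{ij})$ gives
$$\max_{i\ne j}|\pi_jH_{ij}-1+P_{ij}|\le\sum_{m\ge2}\Delta_m\le T\Delta_2+2n^{-2}.$$
It remains to show that $T\Delta_2=o(1/\delta)$ whp.

*Case $d\le n^{1/10}$.* The expected number of pairs $(i,j)$, possibly equal, with $(A^2)_{ij}\ge3$ is $O(d^6/n)=o(1)$.

Chernoff's bound gives $\mathbb P(\mathrm{Bin}(n-2,p)\le d/20)\le e^{-3d/4}$ for large $n$. So the expected number of arcs whose two ends both have out-degree at most $d/20$ is at most $nde^{-3d/2}=o(1)$.

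Hence whp every entry of $P^2$ is at most $40/(\delta d)$. Since $T=o(d)$, the claim follows.

*Case $d>n^{1/10}$.* Now $T=O(1)$. Each $(A^2)_{ij}$ is binomial. So whp, uniformly in $i,j$,
$$D_i=d(1+O(\eta)),\qquad(A^2)_{ij}=np^2+O(\sqrt{d\log n}).$$
Thus $P^2_{ij}=1/n+O(\eta/d)$, and $\Delta_2=o(1/\delta)$.

The second assertion follows from $\max_{i,j} P_{ij}=1/\delta$. The out-degrees are independent binomials. Therefore $\delta\to\infty$ in probability if and only if $nd^ke^{-d}\to0$ for every fixed $k$. This is equivalent to $(d-\log n)/\log\log n\to\infty$. ∎

### Part (b)

Put $\epsilon_i=D_i/d-1$. By the Chernoff, Chebyshev and matrix Bernstein inequalities (for the last, see [1, Lemma 4.3]), whp all in- and out-degrees are $d(1+O(\eta))$, and
$$\frac1n\sum_i\epsilon_i=O(\eta^2),\qquad\|A-pJ\|=O(\eta d).$$
We work on this event. All bounds below are uniform in $j$. Let $\kappa=\max_i|n\pi_i-1|$, and note that $\pi_j\le\max_iP_{ij}=O(1/d)$.

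Let $P'$ and $D_i'$ be the transition matrix and out-degrees of $G-j$. Then $\|P'-J/n\|=O(\eta)$. Hence every zero-sum row vector $y$ satisfies $\|y\|\le2\|y(I-P')\|$. In particular, $P'$ has a unique stationary row vector $\pi'$.

Let $\bar\pi$ be the row vector $(\pi_i)_{i\ne j}$. For $i,k\ne j$ we have $P_{ik}=(1-P_{ij})P'_{ik}$, so
$$\bar\pi(I-P')=\pi_j(P_{jk})_{k\ne j}-(\pi_iP_{ij})_{i\ne j}P'.$$
The rows and columns of $P$ have norm $O(d^{-1/2})$. It follows that
$$n\|\bar\pi-(1-\pi_j)\pi'\|=O\big((1+\kappa)/\sqrt d\big).\tag{11}$$
In particular, $\max_i|n\pi_i'-1|=O(\kappa+\eta)$.

For $i\ne j$ define $u_i$ by $n\pi_i'/(D_i'+1)=(1+u_i)/d$. Then $\|u\|_\infty=O(\kappa+\eta)$. Since $d/(D_i'+1)=1-\epsilon_i+O(\eta^2)$,
$$\frac1n\sum_{i\ne j}u_i=-\sum_{i\ne j}\pi_i'\epsilon_i+O(\eta^2)=O(\eta(\kappa+\eta)).$$
The vector $u$ depends only on $G-j$; set it to zero when it is undefined. Apply Bernstein's inequality conditionally on $G-j$, and take a union bound. Whp, for all $j$,
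$$\sum_{i\ne j}u_i(A_{ij}-p)=O(\|u\|_\infty\,\eta d).$$

Now use $P_{ij}=A_{ij}/(D_i'+1)$, (11) and Cauchy–Schwarz:
$$n\pi_j=n\sum_i\pi_iP_{ij}=\frac{1-\pi_j}d\sum_{i\ne j}(1+u_i)A_{ij}+O\Big(\frac{1+\kappa}d\Big)=\frac{D_j^-}d+O(\eta(\kappa+\eta)).$$
Maximising over $j$ gives $\kappa=O(\eta)+O(\eta\kappa)$, so $\kappa=O(\eta)$. Therefore $n\pi_j=D_j^-/d+O(\eta^2)$.

By part (a), $\pi_jH_{ij}=1+O(1/d)$, which gives the expansion of $H_{ij}$.

If $\limsup p<1$, the in-degrees are independent binomials with variance much larger than $\log n$. The binomial moderate deviation estimate gives $\max_j|D_j^--d|=(1+o_{\mathbb P}(1))\sqrt{2d(1-p)\log n}$. This proves the last assertion. ∎

## 5. Proof of Theorem 3(a)

Fix $d>1$. Let $\mathcal C^-$ and $\mathcal C^+$ be the sets of ancestors and descendants of $\mathcal C$. We use the following result.

**Karp's theorem [10].** In probability, $|\mathcal C|/n\to\theta^2$ and $|\mathcal C^\pm|/n\to\theta$. Whp every vertex outside $\mathcal C^-$ has $O(\log n)$ descendants, and every vertex outside $\mathcal C^+$ has $O(\log n)$ ancestors.

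The walk on $G[\mathcal C^-]$ has $\mathcal C$ as its unique closed class. The next lemma lets us apply our estimates to this walk.

**Lemma 6 (transfer).** A whp or $O_{\mathbb P}$ statement that holds for $\mathcal G_N$ along all sequences $N\sim\theta n$ also holds for $G[\mathcal C^-]$. Moreover, the total length of the cycles outside $\mathcal C$ is $O_{\mathbb P}(1)$.

*Proof.* Choose $\varepsilon_n\to0$ so that whp $|\mathcal C|\ge2$ and $\big||\mathcal C^-|/n-\theta\big|\le\varepsilon_n$. Condition on values of $S=\mathcal C^-$ and $G[S]$ with these properties.

Then $G[S^c]$ is a binomial digraph with $|S^c|p=d_*+o(1)$, conditioned on the decreasing event that none of its strong components displaces $\mathcal C$. By Harris's inequality, the expected total length of its cycles is at most $\sum_{\ell\geq2}(|S^c|p)^\ell=O(1)$. The symmetric argument for $\mathcal C^+$ completes the proof of the last assertion.

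Again by Harris's inequality, $G[S^c]$ is acyclic with probability at least $\prod_{\ell\ge2}(1-p^\ell)^{|S^c|^\ell}\ge c>0$. In that case $O=\mathcal C^-$. By (5), every property $\mathcal B$ therefore satisfies
$$\mathbb P(G[\mathcal C^-]\in\mathcal B)\le c^{-1}\max_{|N/n-\theta|\le\varepsilon_n}\mathbb P(\mathcal G_N\in\mathcal B)+o(1).\qquad∎$$

In the rest of this section, $P$ and $f$ refer to $G[\mathcal C^-]$. For $N\sim\theta n$ we have
$$\rho\to\rho_\infty:=\mathbb E[1/\xi\mid\xi>0]=d\,\mathbb E(1+\xi)^{-2}<1.$$
Also $d\,\mathbb E(1+\xi)^{-1}=1$. By (1), (6), Lemma 6 and Montel's theorem, the functions $f$ are tight as random holomorphic functions on the disc $|z|<\rho_\infty^{-1/2}$.

### Reduction to cycles

For a cycle $\sigma\subset\mathcal C^-$, let $w(\sigma)$ be the product of the transition probabilities along it. For other cycles put $w(\sigma)=0$. Call $\sigma$ *outer* if it is not contained in $\mathcal C^+$.

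By a first moment bound, for every fixed $L$, whp no two distinct cycles of length at most $L$ meet. So for fixed $m$, whp
$$\operatorname{Tr}P^m-1=t_m:=\sum_{\sigma:\ |\sigma|\text{ divides }m}|\sigma|\,w(\sigma)^{m/|\sigma|}-1.\tag{12}$$

By the same bound and Lemma 6, whp all strong components other than $\mathcal C$ are single vertices or cycles. An outer cycle in $\mathcal C^-$ contributes the $|\sigma|$-th roots of $w(\sigma)$ to the spectrum of $P$. Thus (2) gives, whp,
$$K-|\mathcal C|+2=1-\frac{f'(1)}{f(1)}-\sum_{\sigma\text{ outer}}\frac{|\sigma|w(\sigma)}{1-w(\sigma)}.\tag{13}$$

### The limit of the short cycles

Give each vertex $v$ of a cycle two marks. The mark $\xi_v$ counts its out-neighbours off the cycle that lie in $\mathcal C^-$. The mark $\zeta_v$ counts its in-neighbours off the cycle that lie in $\mathcal C^+$.

We claim that the marked cycles of bounded length converge in law to a Poisson process. In this process there are $\mathrm{Poi}(d^\ell/\ell)$ cycles of each length $\ell\ge2$, and all marks are independent copies of $\xi$.

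We compute factorial moments. Tuples of overlapping cycles contribute $O(1/n)$. So condition on the presence of fixed disjoint cycles with vertex set $U$. Whp there are no other arcs inside $U$.

Let $\mathcal D$ be the largest strong component of $G-U$. By Karp's theorem and independence of the arcs, the numbers of arcs from each $v\in U$ to $\mathcal D^-$, and from $\mathcal D^+$ to each $v\in U$, converge to independent copies of $\xi$.

The out-neighbours of $U$ in $G-U$ that lie outside $\mathcal D^-$ have $O_{\mathbb P}(\log n)$ descendants there in total. Whp none of these descendants sends an arc to $U$. Also, every vertex that cannot reach $\mathcal D$ in $G$ has $O_{\mathbb P}(\log n)$ descendants, uniformly. The symmetric statements hold for ancestors.

It follows that whp $\mathcal D\subseteq\mathcal C$, and the arc counts above equal the marks. The factorial moments therefore converge, which proves the claim.

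Whp a cycle of bounded length has $w(\sigma)=\prod_v(1+\xi_v)^{-1}$ if some $\xi_v>0$, and $w(\sigma)=0$ otherwise. It is outer exactly when all $\zeta_v=0$. We use these rules to define $w$, $t_m$ and "outer" in the limit process. That process has finitely many outer cycles, because $\sum_\ell d_*^\ell/\ell<\infty$.

### Passing to the limit

In the limit process put $V_\ell=\ell\sum_{|\sigma|=\ell}w(\sigma)-1$ for $\ell\geq2$. Then
$$\mathbb EV_\ell=-d_*^\ell,\qquad\operatorname{Var}V_\ell\le\ell\rho_\infty^\ell,\qquad\mathbb E\sum_{|\sigma|=\ell}\ell\,w(\sigma)^2\le\rho_\infty^\ell.$$
Choose $r_0>1$ with $r_0d_*<1$ and $r_0^2\rho_\infty<1$. Almost surely,
$$\sum_\ell|V_\ell|r_0^\ell<\infty,\qquad\sum_\sigma|\sigma|\big(w(\sigma)r_0^{|\sigma|}\big)^2<\infty.$$
Since $w\le1/2$, there is a random $r\in(1,r_0]$ with $w(\sigma)r^{|\sigma|}\le3/4$ for all $\sigma$. Consequently $\sum_m|t_m|r^m<\infty$, and
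$$\sum_{m\ge1}t_m=-1+\sum_{\ell\ge2}\Big(\sum_{|\sigma|=\ell}\frac{\ell\,w(\sigma)}{1-w(\sigma)}-1\Big).\tag{14}$$

Near zero, $f(z)=\exp(-\sum_m(\operatorname{Tr}P^m-1)z^m/m)$. By (12), its Taylor coefficients converge jointly in law. By tightness, $f\Rightarrow f_\infty$ locally uniformly on $|z|<\rho_\infty^{-1/2}$, where
$$f_\infty(z)=\exp\Big(-\sum_{m\geq1}t_mz^m/m\Big)\qquad(|z|<r).\tag{15}$$
In particular, $f_\infty$ has no zero in the closed unit disc, and $-f_\infty'(1)/f_\infty(1)=\sum_mt_m$.

The convergence holds jointly with the sum over outer cycles in (13), since their total length is tight. So the limit of (13) is the series over $\ell$ in (14), with the outer cycles removed.

A cycle of length $\ell$ is outer with probability $(1-\theta)^\ell$, independently of $w$. The limit is therefore $\Xi_d$. Its summands are independent and the first is not constant, so $\Xi_d$ is not constant. ∎

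## 6. Proof of Theorem 3(b)

Let $N\sim\theta n$, and put
$$\tau=\lceil\log^2n\rceil,\qquad h=\lceil\log^9n\rceil,\qquad m=\lceil n/\log^7n\rceil.$$
Whp all in- and out-degrees in $G$ and in $\mathcal G_N$ are at most $\log n$.

The *cost* of a path is the product of the out-degrees of all its vertices except the last. It is the reciprocal of the probability that the walk follows the path.

### 6.1 Mixing and exit times

**Lemma 7.** Whp the walk on $G[\mathcal C^-]$ satisfies $\max_v\pi_v\le n^{-1}\log^6n$. Moreover, from any start, it leaves any set of at most $m$ vertices in expected time at most $2\tau$.

*Proof.* By (15), for each $\varepsilon>0$ there are constants $r\in(1,\rho_\infty^{-1/2})$ and $c>0$ such that, for large $n$, $\inf_{|z|\le r}|f(z)|\ge c$ with probability at least $1-\varepsilon$. Hence (1), (4), (6) and Lemma 6 give $\Delta_\tau\le n^{-2}$ whp.

In $\mathcal G_N$, put $Q_v=N^{-1}\sum_iP^\tau_{iv}$. Then $\mathbb EQ_v^k$ is the probability that $k$ walks of length $\tau$ all end at $v$. The walks have uniform starting points and are independent given the graph. Run them in turn, revealing each row when its vertex is first visited.

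Each walk must enter the set $W$ consisting of $v$ and the vertices visited by earlier walks. To do so it must start in $W$, or reveal a new row with an arc into $W$. Since $|W|\le k(\tau+1)$, this has conditional probability at most $Ck\tau^2/N$. Thus $\mathbb EQ_v^k\le(Ck\tau^2/N)^k$.

Take $k=\lceil\log n\rceil$. Markov's inequality and a union bound give $\max_vQ_v=O(n^{-1}\log^5n)$ whp. Lemma 6 and the inequality $\pi_v\le Q_v+\Delta_\tau$ give the first assertion.

If $|S|\le m$, it follows that $\sum_{v\in S}P^\tau_{iv}\le1/2$ for all $i$. This gives the second assertion. ∎

### 6.2 Backward exploration

We explore $\mathcal G_N$ as follows. A vertex is *revealed* if its row is known. To *scan* a set $F$ of revealed, previously unscanned vertices means to find and reveal every unrevealed vertex with an arc into $F$.

At each stage the unrevealed rows are independent. Each is a Bernoulli vector on the unscanned off-diagonal coordinates, conditioned to be non-zero. Suppose that $N_1=o(N)$ vertices are revealed and $N_2$ of them are scanned. Scanning $k$ further vertices then finds
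$$Z\sim\mathrm{Bin}\Big(N-N_1,\ \frac{1-(1-p)^k}{1-(1-p)^{N-1-N_2}}\Big),\qquad\mathbb EZ=(d+o(1))k,\tag{16}$$
new vertices. Given $Z$, they form a uniform subset of the unrevealed vertices.

Starting from a revealed root $j$, put $F_0=\{j\}$, and let $F_{t+1}$ be the set found by scanning $F_t$. Specifying these generations imposes a separate condition on each row. So the rows remain independent given the generations.

For $t\ge1$, a row in $F_t$ is conditioned to meet $F_{t-1}$ and to avoid the vertices scanned before $F_{t-1}$. Its out-degree is stochastically at most $1+\mathrm{Bin}(N,p)$, as one sees by conditioning on its first arc into $F_{t-1}$.

**Lemma 8.** For $\gamma\in(d_*,1)$ there are constants $b,C$ such that, for large $n$, an exploration started with only $j$ revealed satisfies
$$\mathbb P\big(0<|F_u|<h\text{ for all }u\le t\big)\le Ch^b\gamma^t\qquad(t\le\tau).$$

*Proof.* Choose $b$ with $d^{-b}<d_*$. Put $g(0)=0$ and $g(k)=C_0k(1-\theta)^k+k^{-b}$ for $k\geq1$. If $Z\sim\mathrm{Poi}(dk)$, then
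$$\mathbb E[Z(1-\theta)^Z]=d_*k(1-\theta)^k,\qquad\mathbb E[Z^{-b};Z>0]\sim(dk)^{-b}\quad(k\to\infty).$$
So for large $C_0$ we have $\mathbb Eg(Z)<\gamma g(k)$ for every $k\ge1$.

For large $n$, the same inequality holds for the law (16), uniformly in $1\le k<h$ and $N_1\le\tau h$. Otherwise, take a sequence of counterexamples along which $k$ is constant or tends to infinity. The first case contradicts Poisson convergence, since $g$ is bounded. In the second, Chernoff's bound gives $\mathbb Eg(Z)/g(k)\to d^{-b}<\gamma$.

Iterate the inequality, and use $g(k)\ge h^{-b}$ for $1\le k<h$. ∎

### 6.3 Upper bound

Fix $\beta\in(0,\alpha)$ and $\varepsilon>0$. Choose $\gamma>d_*$ with $\gamma\,\mathbb E(1+\xi)^\beta<1$, and put $x=n^{(1+\varepsilon)/\beta}$.

*Backward step.* Explore from $j$ in $\mathcal G_N$ until the first time $T$ at which $F_T$ is empty or has at least $h$ vertices. By Lemma 8 and Chernoff's bound, with probability $1-o(n^{-2})$ we have $T\le\tau$ and at most $m/2$ vertices are revealed. If then $F_T$ is empty, $j$ has at most $\tau h$ ancestors.

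Otherwise, let $F$ consist of the $h$ smallest vertices of $F_T$. From each of them follow a path to $j$, always taking the smallest out-neighbour in the preceding generation. Given the generations, the cost of this path has $\beta$-th moment at most $(\mathbb E(1+\xi)^\beta+o(1))^T$.

By Lemma 8 and Markov's inequality, the probability that $T\le\tau$ and one of these $h$ costs exceeds $x$ is at most
$$Ch^{b+1}x^{-\beta}\sum_{t\ge1}\gamma^{t-1}\big(\mathbb E(1+\xi)^\beta+o(1)\big)^t=o(1/n).$$

*Forward step.* For a vertex $i$, put $v_1=i$ and define $v_2,\dots,v_m$ recursively. Let $v_{k+1}$ be the vertex outside $\{v_1,\dots,v_k\}$ at which the walk from $i$ is most likely to first leave that set. Ties are broken by label. This choice depends only on the rows of $v_1,\dots,v_k$.

At least $m/2$ of these vertices were not revealed in the backward step. When such a vertex is chosen, it has an arc into $F$ with conditional probability at least $h/N$. So the probability that none of them has such an arc is at most $e^{-hm/(2N)}=o(n^{-2})$.

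A union bound shows that whp the following holds. For every $i$, and every $j$ with more than $\tau h$ ancestors, some $v_k$ has an arc to the start of a path to $j$ of length at most $\tau$ and cost at most $x$. By Lemma 6, this holds whp in $G[\mathcal C^-]$ for all $i,j\in\mathcal C$.

*Conclusion.* Start the walk at $i$. Wait until it leaves $\{v_1,\dots,v_{k-1}\}$, and then run it for $\tau+1$ more steps. By Lemma 7 this takes expected time at most $3\tau+1$.

There are at most $m\log n$ possible exit vertices, so the walk exits at $v_k$ with probability at least $1/(m\log n)$. It therefore visits $j$ during this attempt with probability at least $1/(mx\log^2n)$. Repeating the attempt after each failure gives, whp,
$$\max_{i,j\in\mathcal C}H_{ij}\le(3\tau+1)\,mx\log^2n\le n^{1+(1+\varepsilon)/\beta}.\tag{17}$$

### 6.4 Lower bound

Fix $\beta>\alpha$ and $\varepsilon\in(0,1)$. Let $(Z_t)$ be a Galton–Watson process with $Z_0=1$ and $\mathrm{Poi}(d)$ offspring. We first show that there are $L\ge1$ and $y>1$ with
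$$\mathbb P(Z_L=1)\,\mathbb P(\Pi_L\ge y)>y^{-\beta}.\tag{18}$$

Put $\phi(s)=e^{d(s-1)}$. The iterates $\phi^{\circ t}(0)$ tend to $1-\theta$, so
$$\mathbb P(Z_L=1)=\prod_{t=0}^{L-1}\phi'(\phi^{\circ t}(0))=(d_*+o(1))^L\qquad(L\to\infty).$$
Take $\beta'\in(\alpha,\beta)$. If (18) always failed, integrating over $y$ would bound $\mathbb P(Z_L=1)\,\mathbb E\Pi_L^{\beta'}$ uniformly in $L$. This contradicts $d_*\mathbb E(1+\xi)^{\beta'}>1$.

*Blocks.* Call a scan of $F$ *clean* if every vertex found has exactly one arc into $F$ and, just after the scan, has no revealed in-neighbour.

A *block* consists of $L$ successive scans starting from a single vertex. It succeeds if all its scans are clean, its last generation is a single vertex, and the path from that vertex to the starting vertex has cost at least $y$.

Call a vertex *used* if it is revealed or has a revealed in-neighbour. Suppose that at most $n^{1-\varepsilon/4}$ vertices are used when a block starts. By Section 6.2, the following hold uniformly in the past:

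- The generation sizes converge in law to $(Z_t)_{t\le L}$.
- With probability $1-o(1)$, the vertices found avoid the previously used set and each has exactly one out-neighbour in the block. The scans are then clean.
- Given the generations, the out-degrees along the path converge to independent copies of $1+\xi$.

By (18), for large $n$ the block succeeds with conditional probability at least $y^{-\beta}$.

*Trials.* A trial reveals an unused root $j$ and runs
$$k=\Big\lfloor\frac{(1-\varepsilon)\log n}{\beta\log y}\Big\rfloor$$
consecutive blocks, each starting at the last vertex of the previous one. It stops and fails at the first failed block. If all blocks succeed, it continues scanning until either at least $\tau$ further vertices have been found or a generation is empty. It succeeds in the first case.

This last stage succeeds with probability bounded below. Indeed, choose $s\in(0,1)$ with $\phi(s)<s$. By (16), $s^{|F_t|}$ is a supermartingale during this stage, so extinction has probability at most $s$.

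Run $\lceil n^{1-\varepsilon/2}\rceil$ trials in succession. Declare an artificial success if more than $n^{1-\varepsilon/4}$ vertices ever become used. With this convention, each trial succeeds with conditional probability at least
$$(1-s)y^{-\beta k}\ge(1-s)n^{-1+\varepsilon}.$$
So whp some trial succeeds. If all degrees are at most $\log n$, each trial uses only $(\log n)^{O(1)}$ vertices. Hence whp the success is not artificial.

*Conclusion.* In a successful trial, cleanness implies that $F_{t+1}$ is the entire in-neighbourhood of $F_t$ for $t<kL$. So there is exactly one walk of length $kL$ ending at the root $j$. Its cost is at least $y^k$, and $j$ has at least $\tau$ ancestors.

By Lemma 6, whp $G[\mathcal C^-]$ contains a vertex $j$ with these properties. Karp's theorem gives $j\in\mathcal C^+$, and so $j\in\mathcal C$. By stationarity and Lemma 7,
$$\pi_j=\sum_v\pi_vP^{kL}_{vj}\le y^{-k}\max_v\pi_v\le n^{-1-(1-\varepsilon)/\beta+o(1)}.\tag{19}$$

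The return time formula gives $1/\pi_j\le1+\max_{i\in\mathcal C}H_{ij}$ for every $j\in\mathcal C$. Let $\beta\to\alpha$ and $\varepsilon\to0$ in (17) and (19). This proves the claims for the maximal hitting time and for $1/\min_j\pi_j$.

Finally, by Matthews' bound [13, Theorem 11.2], the cover time lies between $\max H_{ij}$ and $(1+\log n)\max H_{ij}$. ∎
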